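\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\epsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tv}{d_{\mathrm{TV}}}
\begin{document}

\title{Privacy of non-convex Langevin dynamics at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ solve the Langevin equation
\[dX(t)=-\{X(t)+\beta\nabla L(X(t))\}dt+\sqrt2\,dW(t)\]
in $\R^d$, with $X(0)$ standard Gaussian, where $L$ is an average of $N$ loss
functions with values in $[0,1]$ and $1\leq\beta\leq N$. We prove that
replacing one loss changes the law of $X(t)$ by $O(\beta^{3/2}/N)$ in total
variation, and obtain a corresponding bound for differential privacy. The
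bounds do not depend on the time, the dimension or the derivatives of the
losses, and the order $\beta^{3/2}/N$ is best possible. The proof rests on a
perturbation bound for lazy reversible Markov chains which is uniform in time
and involves no rate of mixing.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Let $S=(s_1,\dots,s_N)$ be a list of data, and let $X_S$ be the weak solution
of
\begin{equation}\label{sde}
dX(t)=-\{X(t)+\beta\nabla L_S(X(t))\}dt+\sqrt2\,dW(t),\qquad
L_S(x)=\frac1N\sum_{i=1}^N\ell(x,s_i).
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, $X(0)$ has the standard Gaussian law
$\gamma$, and each $\ell(\cdot,s)$ is a Lipschitz function from $\R^d$ to
$[0,1]$. The Lipschitz condition only serves to give the equation a meaning.
Two lists are {\em neighbours} if they differ in one entry. A family of random
variables $Y_S$ is {\em $(\E,\delta)$-private} (see \cite{dr}) if
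\[\IP(Y_{S'}\in A)\leq e^\E\,\IP(Y_S\in A)+\delta\]
for all neighbours $S,S'$ and all measurable $A$. We write
$\tv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$, and use the same notation for random
variables with these laws.

The invariant law of (\ref{sde}) is proportional to $e^{-\beta L_S}\gamma$.
This is the exponential mechanism of McSherry and Talwar \cite{mt}, and it is
$(2\beta/N,0)$-private. For small $t$, Girsanov's theorem gives a bound of
order $\beta\sqrt t\,\|\nabla\ell\|_\infty/N$. But when $\ell$ is not convex
the time needed to approach equilibrium can be exponential in $\beta$, which
leaves a long interval covered by neither bound. This is a familiar obstacle to
private sampling by Markov chains \cite{wfs,srs}. Heller and Fetaya \cite{hf}
raised the question of what can be guaranteed in this interval, and showed, for
stochastic gradient Langevin dynamics, that privacy of the invariant law is not
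enough. For convex losses there are good bounds which are uniform in time
\cite{cys,at}, and Altschuler and Talwar \cite{at} asked what remains true
without convexity.

Time-uniform privacy or stability bounds for non-convex losses are given in
\cite{llq,fr,ad,cl,dc,bjrd}. To our knowledge, those which tend to $0$ as
$N\to\infty$ all rest on a rate of mixing or a logarithmic Sobolev inequality;
see \cite{mrw,new1,new2} for recent results of these two kinds. For general
$\ell$ this costs a factor exponential in $\beta$. Harel et al.\ \cite{har}
avoid such a factor in a bound for the generalization error, but their argument
does not compare the laws for two data sets. Our main result determines the
true order for (\ref{sde}).

\begin{thm}\label{mth} There are absolute constants $C,c>0$ with the following
properties.

{\rm(a)} Let $0<\beta\leq N$. For every $d$, every $\ell$, every $t\geq0$ and
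all neighbours $S,S'$,
\[\tv(X_S(t),X_{S'}(t))\leq\frac{40\,\beta\sqrt{1+\beta}}N.\]
Moreover, if $0<\delta<1$ and $\kappa=\log(e/\delta)$, then $X_S(t)$ is
$(\E,\delta)$-private with
\[\E=C\left\{\frac\beta N\sqrt{\kappa(\kappa+\beta)}+\frac{\beta^3}{N^2}
\right\}.\]

{\rm(b)} Let $c^{-1}\leq\beta\leq N$ and $d=1$. There are a loss $\ell$ and
neighbours $S,S'$ with
\[\tv(X_S(1),X_{S'}(1))\geq c\min\{1,\beta^{3/2}/N\}.\]
If also $2\log N\leq k\leq c\beta$, there is a loss for which $X_S(1)$ can be
$(\E,e^{-k})$-private only if $\E\geq c\min\{k,\beta^{3/2}k^{1/2}/N\}$.
\end{thm}

So the influence of one data point tends to $0$, uniformly over times and
losses, exactly when $\beta=o(N^{2/3})$. At equilibrium $\beta=o(N)$ suffices.
Section \ref{app} gives the bounds of (a) for the Metropolis algorithm on an
arbitrary state space.\vspace{.2cm}\\
{\bf Idea of proof.} Let $P_t$, $\mathcal L$ and $\pi$ be the semigroup,
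generator and invariant law of (\ref{sde}), and let $h=d\gamma/d\pi$. Changing
the data adds a term $\nabla u$ to the drift, and all we know is that $u$ is
uniformly small. Formally, the first variation of $\IE f(X(t))$ is
\begin{multline*}
\int_0^t\la P_sh,\nabla u\cdot\nabla P_{t-s}f\ra ds\\
=-\int_0^t\la u,\nabla P_sh\cdot\nabla P_{t-s}f\ra ds
-\int_0^t\la P_sh,u\,\mathcal LP_{t-s}f\ra ds,
\end{multline*}
with inner products in $L^2(\pi)$. For Brownian motion, Davie \cite{dav}
bounded time integrals of $\nabla u$ in terms of $\sup|u|$ by such a transfer
of derivatives to the transition kernel. Here we have no estimates for the
kernel. Instead we bound the first term on the right by the geometric mean of
two changes of entropy, one for each direction of time. The second term is, up
to a bounded error, the derivative in $t$ of
$-\int_0^t\la P_sh,uP_{t-s}f\ra ds$. If we substitute $s=rt$ before
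differentiating, each factor receives a share of the derivative proportional to
the time for which it has been smoothed. The resulting terms are again of the
first kind.\vspace{.2cm}\\
{\bf A reduction.} We carry out this argument in discrete time, where no
regularity is needed. Let $(E,\pi)$ be a probability space, and let $q$ be a
kernel on $E$ such that $q(x,E)\leq\frac12$ for all $x$ and the measure
$Q(dx,dy)=\pi(dx)q(x,dy)$ is symmetric. We call $(\pi,q)$ a {\em lazy
reversible chain}. Its transition operator is
\[Pf(x)=f(x)+\int\{f(y)-f(x)\}q(x,dy).\]
A second lazy reversible chain $(\pi',q')$, with operator $P'$, is
{\em $\zeta$-close} to the first if there are measurable functions $u(x)$ and
$w(x,y)=w(y,x)$, with $|u|,|w|\leq\zeta$, such that
\begin{equation}\label{close}
\pi'\ \text{is proportional to}\ e^u\pi,\qquad
q'(x,dy)=e^{w(x,y)-u(x)}q(x,dy).
\end{equation}
For a random walk on a weighted graph, $u$ describes the change in the vertex
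weights and $w$ the change in the edge weights. Theorem \ref{mth}(a) is a
limiting case of the next result.

\begin{thm}\label{ch} Let $(\pi,q)$ and $(\pi',q')$ be $\zeta$-close, and let
$\nu\ll\pi$ be a probability measure with
\[\int\frac{d\nu}{d\pi}\,d\nu\leq e^B,\qquad
\int\frac{d\nu}{d\pi'}\,d\nu\leq e^B.\]
Then for every $n\geq0$,
\begin{equation}\label{chtv}\tv(\nu P^n,\nu P'^n)\leq40\,\zeta\sqrt{1+B}.
\end{equation}
Moreover, if $0<\delta<1$ and $\kappa=\log(e/\delta)$, then
$\nu P'^n(A)\leq e^\E\nu P^n(A)+\delta$ for all measurable $A$, where
\begin{equation}\label{chdp}
\E=\sqrt{\kappa(\kappa+B)}\,\sinh(40\zeta)+(2\kappa+B)\sinh^2(20\zeta).
\end{equation}
\end{thm}

For $\zeta\leq1$, (\ref{chdp}) has the order given by the advanced composition
theorem \cite{dr} for $B+\kappa$ steps, however large $n$ is. The usual
time-uniform perturbation bounds, such as those of \cite{mit}, have a mixing
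time in place of $\sqrt{1+B}$. Time-uniform estimates in $L^2$ operator norm
are known for symmetric diffusion semigroups \cite{cqhz}, but applying an
estimate of that type to $d\nu/d\pi$ costs a factor $e^{B/2}$.\vspace{.2cm}\\
{\bf Remark.} Theorem \ref{ch} fails without reversibility. On $\Z/2M\Z$ take
the two chains which move one step to the right with probabilities $\frac12$
and $\frac12e^{-\zeta}$, and otherwise stay put. Both preserve the uniform law.
If $\nu$ is uniform on $\{1,\dots,M\}$ then we can take $B=\log2$. After about
$2M/(1-e^{-\zeta})$ steps the mean displacements differ by $M$, while the
fluctuations are of order $\sqrt M$ for fixed $\zeta$. So the total variation
distance tends to 1 as $M\to\infty$.

The Euler scheme for (\ref{sde}), with or without stochastic gradients, is in
general not reversible, and we prove no time-uniform bound for it. Our results
concern the diffusion itself and reversible discretizations of it.

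\section{The basic estimate}\label{bes}

Fix a lazy reversible chain $(\pi,q)$ and a number $B\geq0$. We write
$\la f,g\ra=\int fg\,d\pi$, and call a function $h\geq0$ {\em admissible} if
$\int h\,d\pi\leq1$ and $\int h^2d\pi\leq e^B$. Put $\Gamma(0)=0$ and
\[\Gamma(p)=p\sqrt{\log\frac ep\left(\log\frac ep+B\right)},\qquad0<p\leq1.\]
With $y=\log(e/p)\geq1$ we have
$\frac d{dy}\log\Gamma=-1+\frac1{2y}+\frac1{2(y+B)}\leq0$. Hence $\Gamma$ is
non-decreasing on $[0,1]$, and $p\leq\Gamma(p)\leq\sqrt{1+B}$. All functions
below are measurable, and $i,j$ denote non-negative integers.

\begin{prop}\label{be} Let $h$ be admissible, let $f,u:E\to[0,1]$, and let
$w:E\times E\to[0,1]$ be symmetric. Define
\[Rg(x)=\int\{w(x,y)-u(x)\}\{g(y)-g(x)\}q(x,dy).\]
Then for every $n\geq1$,
\[\Big|\sum_{i+j=n-1}\la P^ih,RP^jf\ra\Big|\leq19\,\Gamma(\la h,P^nf\ra).\]
\end{prop}

The contributions of $w$ and $u$ are treated in Lemmas \ref{edge} and
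\ref{vert}. Note that $P$ is a contraction of $L^1(\pi)$ and a self-adjoint
contraction of $L^2(\pi)$. We write $\partial g(x,y)=g(y)-g(x)$ and
\[D(h,g)=\frac12\int|\partial h|\,|\partial g|\,dQ,\qquad
J(h,g)=\int h(x)\,(\partial\sqrt g)^2(x,y)\,Q(dx,dy).\]
Since $Q$ is symmetric,
\begin{equation}\label{dir}
|\la h,(I-P)g\ra|=\frac12\Big|\int\partial h\,\partial g\,dQ\Big|\leq D(h,g).
\end{equation}
Also $|\partial g|\leq|\partial\sqrt g|\,\{2g(x)+2g(y)\}^{1/2}$ for $g\geq0$.
Applying this to both $g$ and $h$, and using the Cauchy--Schwarz inequality and
the symmetry of $Q$, we get
\begin{equation}\label{cs}D(h,g)\leq2\,J(h,g)^{1/2}J(g,h)^{1/2}.
\end{equation}

\begin{lemma}\label{edge} If $h$ is admissible, $0\leq g\leq1$ and $m\geq0$,
then
\[\sum_{i+j=m}D(P^ih,P^jg)\leq6\,\Gamma(\la h,P^{m+1}g\ra).\]
\end{lemma}

\begin{proof} Let $\phi(t)=t\log t$. From $\log t\geq2(1-t^{-1/2})$ we have
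$a\log(a/b)-a+b\geq(\sqrt a-\sqrt b)^2$. Let $v\geq0$ be in $L^2(\pi)$, fix $x$
with $P(v^2)(x)<\infty$, and put $b=Pv(x)$. As $1-q(x,E)\geq q(x,E)$,
\[\begin{split}
P(\phi(v))(x)-\phi(b)&\geq P\big((\sqrt v-\sqrt b)^2\big)(x)\\
&\geq\int\big\{(\sqrt{v(x)}-\sqrt b)^2+(\sqrt{v(y)}-\sqrt b)^2\big\}q(x,dy)\\
&\geq\frac12\int(\partial\sqrt v)^2(x,y)\,q(x,dy).
\end{split}\]
So if $a,v\geq0$ are in $L^2(\pi)$ and one of them is bounded, then
\begin{equation}\label{ent}
J(a,v)\leq2\{\la Pa,\phi(v)\ra-\la a,\phi(Pv)\ra\},
\end{equation}
and both terms on the right are finite.

Write $h_i=P^ih$, $g_j=P^jg$ and $H=\la h,g_{m+1}\ra=\la h_{m+1},g\ra$. Apply
(\ref{ent}) with $(a,v)=(h_i,g_j)$, and then with $(a,v)=(g_j,h_i)$. In each
case the sum over $i+j=m$ telescopes, giving
\begin{align}
\sum_{i+j=m}J(h_i,g_j)&\leq2\{\la h_{m+1},\phi(g)\ra-\la h,\phi(g_{m+1})\ra\},
\label{fw}\\
\sum_{i+j=m}J(g_j,h_i)&\leq2\{\la g_{m+1},\phi(h)\ra-\la g,\phi(h_{m+1})\ra\}.
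\label{bw}
\end{align}
Here $\phi(g)\leq0$. If $H=0$ then $h\phi(g_{m+1})=0$ a.e., so the left side of
(\ref{fw}) vanishes and the lemma follows from (\ref{cs}).

Otherwise let $k=\log(1/H)\geq0$. Jensen's inequality for the logarithm, under
the probability measures $H^{-1}hg_{m+1}\pi$ and $H^{-1}gh_{m+1}\pi$, gives
\[\begin{split}
-\la h,\phi(g_{m+1})\ra&\leq H\log\Big(H^{-1}\int h\,d\pi\Big)\leq Hk,\\
\la g_{m+1},\phi(h)\ra&\leq H\log\Big(H^{-1}\int g_{m+1}h^2d\pi\Big)
\leq H(B+k),\\
-\la g,\phi(h_{m+1})\ra&\leq H\log\Big(H^{-1}\int g\,d\pi\Big)\leq Hk.
\end{split}\]
Thus (\ref{fw}) is at most $2Hk$ and (\ref{bw}) is at most $2H(B+2k)$. By
(\ref{cs}) and the Cauchy--Schwarz inequality for sums,
\[\sum_{i+j=m}D(h_i,g_j)\leq4H\sqrt{k(B+2k)}\leq6\,\Gamma(H).\qedhere\]
\end{proof}

\begin{cor}\label{time} Under the same hypotheses,
\[(m+1)\,|\la h,(I-P)P^mg\ra|\leq6\,\Gamma(\la h,P^{m+1}g\ra).\]
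\end{cor}

\begin{proof} For each of the $m+1$ pairs with $i+j=m$ we have
$\la h,(I-P)P^mg\ra=\la P^ih,(I-P)P^jg\ra$. Now use (\ref{dir}) and Lemma
\ref{edge}.
\end{proof}

Running a reversible process in both directions of time is the idea behind the
decomposition of Lyons and Zheng \cite{lz}. Lemma \ref{edge} and Corollary
\ref{time} are also related to the thermodynamic uncertainty relations, which
bound the response to a change of speed \cite{ks} or of symmetric edge
parameters \cite{pae} by a variance and an entropy production. The separation
of a perturbation into vertex and edge parts is standard in that subject
\cite{ogh}. The next lemma reduces the vertex part to Corollary \ref{time}. Its
weights are the discrete form of the substitution $s=rt$.

\begin{lemma}\label{vert} If $h$ is admissible, $f,u:E\to[0,1]$ and $n\geq1$,
then
\[\Big|\sum_{i+j=n-1}\la P^ih,u\,(I-P)P^jf\ra\Big|\leq13\,\Gamma(\la h,P^nf\ra).
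\]
\end{lemma}

\begin{proof} Let $F=\la h,P^nf\ra$, $H(i,j)=\la P^ih,uP^jf\ra$ and
$G_m=\sum_{i+j=m}H(i,j)$. Then
\begin{equation}\label{hf}0\leq H(i,j)\leq F\qquad\text{when }i+j=n,
\end{equation}
and the sum to be estimated is $G_{n-1}-G_n+H(n,0)$.

Let $i+j=n-1$. Corollary \ref{time}, with $m=i$ and $g=uP^jf$, gives
\[(i+1)\,|H(i,j)-H(i+1,j)|\leq6\,\Gamma(H(i+1,j))\leq6\,\Gamma(F).\]
The function $uP^ih$ is admissible. Using it in place of $h$, with $m=j$ and
$g=f$, we get
\[(j+1)\,|H(i,j)-H(i,j+1)|\leq6\,\Gamma(H(i,j+1))\leq6\,\Gamma(F).\]
Hence the sum
\[T=\sum_{i+j=n-1}\big[(i+1)\{H(i,j)-H(i+1,j)\}+(j+1)\{H(i,j)-H(i,j+1)\}\big]\]
satisfies $|T|\leq12n\Gamma(F)$. In $T$, each $H(i,j)$ with $i+j=n-1$ has
coefficient $n+1$, and each $H(i,j)$ with $i+j=n$ has coefficient $-i-j=-n$.
So $T=(n+1)G_{n-1}-nG_n$, and
\[G_{n-1}-G_n+H(n,0)=\frac T{n+1}+\Big\{H(n,0)-\frac{G_n}{n+1}\Big\}.\]
By (\ref{hf}), the expression in braces is a difference of two numbers in
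$[0,F]$. Since $F\leq\Gamma(F)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{be}] For bounded $g$ and
$a\in L^2(\pi)$, the symmetry of $wQ$ gives
\[\la a,Rg\ra=-\frac12\int w\,\partial a\,\partial g\,dQ+\la a,u\,(I-P)g\ra.\]
The first term is at most $D(a,g)$ in absolute value. Take $a=P^ih$ and
$g=P^jf$, sum over $i+j=n-1$, and apply Lemmas \ref{edge} and \ref{vert}.
\end{proof}

\section{Proof of the theorems}\label{pf}

\noindent{\bf Outline of proof.} We join the two chains of Theorem \ref{ch} by
a path of lazy reversible chains. Along this path Proposition \ref{be} becomes
a differential inequality for the probability of any event, which we integrate.
Theorem \ref{mth}(a) then follows by a diffusion approximation. For part (b) we
let the data control the height of many small barriers on a slope. The barriers
determine the speed of descent, and since the distance travelled is of order
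$\sqrt\beta$, a small change of speed is easy to detect.

\begin{proof}[Proof of Theorem \ref{ch}] We may suppose $n\geq1$ and $\zeta>0$.
For $0\leq z\leq1$ let
\[Z_z=\int e^{zu}d\pi,\qquad\pi_z=Z_z^{-1}e^{zu}\pi,\qquad
q_z(x,dy)=e^{z\{w(x,y)-u(x)\}}q(x,dy).\]
The measure $\pi_z(dx)q_z(x,dy)=Z_z^{-1}e^{zw}Q$ is symmetric, and
$q_z(x,E)\leq\frac12$ by convexity in $z$. So $(\pi_z,q_z)$ is a lazy
reversible chain. Call its operator $P_z$, and let $h_z=d\nu/d\pi_z$. Since
$Z_z\leq Z_1^z$ we have $h_z\leq h_0^{1-z}h_1^z$, and H\"older's inequality
gives
\[\int h_z^2\,d\pi_z=\int h_z\,d\nu\leq e^B.\]
Thus $h_z$ is admissible for $(\pi_z,q_z)$.

As an operator on bounded functions, $P_z$ is continuously differentiable in
$z$ in norm. Its derivative is $2\zeta R_z$, where $R_z$ is the operator of
Proposition \ref{be} formed from $q_z$ and the functions $(u+\zeta)/2\zeta$ and
$(w+\zeta)/2\zeta$. Fix $A$, let $f$ be its indicator, and put
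$F(z)=\nu P_z^n(A)$. With inner products in $L^2(\pi_z)$,
\[F(z)=\la h_z,P_z^nf\ra,\qquad
F'(z)=2\zeta\sum_{i+j=n-1}\la P_z^ih_z,R_zP_z^jf\ra.\]
Proposition \ref{be} therefore gives
\begin{equation}\label{di}|F'(z)|\leq40\,\zeta\,\Gamma(F(z)),\qquad0\leq z\leq1.
\end{equation}
As $\Gamma\leq\sqrt{1+B}$, this proves (\ref{chtv}).

For the second assertion we may suppose $F(1)>\delta$. For $g\geq0$ we have
$P_zg\geq\frac12e^{-2\zeta}P_1g$, so $F>0$ on $[0,1]$. Let
$y_z=\log(e/F(z))$ and $\Lambda_z=\sqrt{y_z}+\sqrt{y_z+B}$. By (\ref{di}),
\[\Big|\frac d{dz}\log\Lambda_z\Big|
=\frac{|F'(z)|}{2F(z)\sqrt{y_z(y_z+B)}}\leq20\zeta,\]
so $\Lambda_0\leq e^{20\zeta}\Lambda_1$. Now
$\sqrt{y_z}=\frac12(\Lambda_z-B/\Lambda_z)$, which increases with $\Lambda_z$.
Hence
\[\sqrt{y_0}\leq\sqrt{y_1}\cosh(20\zeta)+\sqrt{y_1+B}\,\sinh(20\zeta).\]
Squaring, and using $y_1\leq\kappa$, we find that
$\log\{F(1)/F(0)\}=y_0-y_1$ is at most the number (\ref{chdp}).
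\end{proof}

To pass to the diffusion we use two standard facts. First, if $\Psi$ is smooth
on $\R^d$ then $\Delta-\nabla\Psi\cdot\nabla$ is essentially self-adjoint on
$C_c^\infty$ in $L^2(e^{-\Psi}dx)$; see \cite[Section 3.2]{bgl}. Second, let
$T_\tau$ be linear contractions of a Banach space, and suppose that as
$\tau\to0$ the operators $\tau^{-1}(T_\tau-I)$ converge pointwise, on a core,
to the generator of a strongly continuous contraction semigroup $T(t)$. Then
$T_\tau^{\lfloor t/\tau\rfloor}\to T(t)$ strongly
\cite[Chapter 1, Theorem 6.5]{ek}.

\begin{proof}[Proof of Theorem \ref{mth}{\rm(a)}] Let $V=\beta L_S$,
$V'=\beta L_{S'}$ and $\zeta=\beta/N$. Then $0\leq V,V'\leq\beta$ and
$|V-V'|\leq\zeta\leq1$.

Suppose first that $V$ and $V'$ are smooth with bounded derivatives. Let
$K_\tau$ be the Ornstein--Uhlenbeck semigroup, which is reversible for $\gamma$
and has generator $\mathcal A=\Delta-x\cdot\nabla$. Let $\pi$ be the
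probability measure proportional to $e^{-V}\gamma$, put
$b=\frac12e^{-\beta/2}$, and define
\[q_\tau(x,dy)=b\,e^{\{V(x)-V(y)\}/2}K_{\tau/b}(x,dy).\]
Then $(\pi,q_\tau)$ is a lazy reversible chain. The chain formed in the same
way from $V'$ is $\zeta$-close to it, since (\ref{close}) holds with $u=V-V'$
and $w(x,y)=\frac12\{u(x)+u(y)\}$. Also $d\gamma/d\pi$ and $d\gamma/d\pi'$ are
at most $e^\beta$. So Theorem \ref{ch} applies with $\nu=\gamma$ and $B=\beta$,
for every $\tau$ and $n$.

Let $T_\tau$ be the transition operator of $(\pi,q_\tau)$ and let
$\psi=e^{-V/2}$. For $g\in C_c^\infty$, both $\psi$ and $\psi g$ belong to the
domain of $\mathcal A$ in $L^2(\gamma)$. Hence, in $L^2(\gamma)$ and so in
$L^2(\pi)$,
\[\frac{T_\tau g-g}\tau=\frac{K_{\tau/b}(\psi g)-gK_{\tau/b}\psi}{(\tau/b)\psi}
\longrightarrow\frac{\mathcal A(\psi g)-g\mathcal A\psi}\psi
=\mathcal Ag-\nabla V\cdot\nabla g.\]
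The limit is the generator of (\ref{sde}) applied to $g$. By the two facts
above, $\gamma T_\tau^{\lfloor t/\tau\rfloor}(A)\to\IP(X_S(t)\in A)$ for every
Borel set $A$, and likewise for $S'$. So the conclusions of Theorem \ref{ch},
with $B=\beta$, hold for the laws of $X_S(t)$ and $X_{S'}(t)$.

In general we convolve $V$ and $V'$ with the same sequence of mollifiers. This
preserves the bounds on $V$, $V'$ and $V-V'$. The mollified functions $V_m$
satisfy $\nabla V_m\to\nabla V$ boundedly and a.e. By Girsanov's theorem each
$X_S(s)$ has a density, and the relative entropy of the law of $X_S$ on $[0,t]$
with respect to that of the diffusion for $V_m$ is
\[\frac14\,\IE\int_0^t|\nabla V-\nabla V_m|^2(X_S(s))\,ds\longrightarrow0.\]
The laws at time $t$ therefore converge in total variation, and the same is
true for $S'$. So the inequalities persist in the limit.

Finally, for $\zeta\leq1$ the number (\ref{chdp}) is at most
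$C\{\zeta\sqrt{\kappa(\kappa+B)}+\zeta^2B\}$, which is the stated bound.
\end{proof}

The lower bound uses one-dimensional homogenization. The following lemma is a
case of Stone's limit theorem \cite{st}, and we include the short proof. Let
$p(x)=2\,\mathrm{dist}(x,\Z)$.

\begin{lemma}\label{hom} Let $U\geq0$ be bounded and Lipschitz on $\R$, and let
$\theta>0$. Let $Y$ and $Y_\eta$ solve {\rm(\ref{sde})} with $\beta L_S(x)$
replaced by $U(x)$ and $U(x)+\theta p(x/\eta)$ respectively. Then, as
$\eta\to0$, $Y_\eta(1)$ converges in law to $Y(\sigma(\theta))$, where
\[\sigma(\theta)=\left(\frac{\theta/2}{\sinh(\theta/2)}\right)^2.\]
\end{lemma}

\begin{proof} It is enough to treat a fixed starting point $x_0$. Put
$\Psi(x)=x^2/2+U(x)$, $\Psi_\eta(x)=\Psi(x)+\theta p(x/\eta)$ and
$s_\eta(x)=\int_{x_0}^xe^{\Psi_\eta}$. Let $\lambda_r(y)$ be the jointly
continuous local time of a Brownian motion $W$. We may realize $Y_\eta(t)$ as
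$s_\eta^{-1}(W(A_\eta^{-1}(t)))$, where
\[A_\eta(r)=\frac12\int\lambda_r(s_\eta(x))e^{-\Psi_\eta(x)}dx.\]
The functions $e^{\pm\theta p(x/\eta)}$ converge weak$^*$ in $L^\infty$ to the
constants $c_\pm=\int_0^1e^{\pm\theta v}dv$. Hence $s_\eta$ converges locally
uniformly to $s(x)=c_+\int_{x_0}^xe^\Psi$. Since $\lambda_r$ has compact
support and $|s_\eta(x)|\geq|x-x_0|$, it follows that for every $r$
\[A_\eta(r)\longrightarrow A(r)=\frac{c_-}2\int\lambda_r(s(x))e^{-\Psi(x)}dx.\]
Almost surely $A$ is continuous, strictly increasing and unbounded. So
$Y_\eta(t)\to s^{-1}(W(A^{-1}(t)))$. The limit is the diffusion whose generator
is $(c_+c_-)^{-1}$ times that of $Y$, and $(c_+c_-)^{-1}=\sigma(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}{\rm(b)}] We take $c$ small, so that
$\beta$ and $N$ are large. Let $a=\sqrt{\beta/8}$. Let $U(x)=a(2a-x)$ for
$|x|\leq2a$, and extend $U$ continuously so that it is constant on each of the
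two remaining half-lines. Then $0\leq U\leq\beta/2$. The data take the values 0
and 1, and
\[\ell(x,s)=\beta^{-1}U(x)+\tfrac12s\,p(x/\eta).\]
Let $S_j$ consist of $j$ ones followed by $N-j$ zeros. Then
$\beta L_{S_j}(x)=U(x)+\theta_jp(x/\eta)$, where $\theta_j=\beta j/2N$.

Let $Y$ be as in Lemma \ref{hom}. Until it leaves $(-2a,2a)$, $Y(t)$ equals
$a(1-e^{-t})$ plus a stationary Ornstein--Uhlenbeck process. The latter has the
law of $e^{-t}W(e^{2t})$, so the probability that its absolute value reaches
$a$ by time 1 is at most $\rho=2\exp(-a^2/2e^2)$. As $\sigma\leq1$, the law of
$Y(\sigma(\theta))$ is within $\rho$, in total variation, of the normal law
with variance 1 and mean
\[M(\theta)=a(1-e^{-\sigma(\theta)}).\]
Since $\sigma'<0$ on $[1,3]$, there is an absolute constant $c_1>0$ such that
\[M(\theta_j)-M(\theta_{j+1})\geq\mu:=c_1\beta^{3/2}/N\qquad\text{whenever }
1\leq\theta_j<\theta_{j+1}\leq3.\]

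Let $1\leq r\leq2c_1\sqrt\beta$ and $m=\lceil r/\mu\rceil$, and let $i$ be the
first index with $\theta_i\geq1$. The spacing of the $\theta_j$ is at most
$\frac12$, so $\theta_{i+m}\leq2+r/(2c_1\sqrt\beta)\leq3$. In particular
$i+m\leq N$. Put $p_j=\IP(X_{S_j}(1)\geq M(\theta_i))$. By Lemma \ref{hom}, and
since the law of $Y(t)$ has no atoms, we can fix $\eta$ so small that
\begin{equation}\label{sep}
p_i\geq\tfrac12-2\rho,\qquad p_{i+m}\leq\Phi(-r)+2\rho,
\end{equation}
where $\Phi$ is the standard normal distribution function.

With $r=1$, (\ref{sep}) gives $p_i-p_{i+m}\geq\frac14$. So for some $j$,
\[p_j-p_{j+1}\geq\frac1{4m}\geq\frac18\min\{1,\mu\},\]
which is the first assertion.

For the second take $r=\sqrt k$. If $c$ is small enough, this value is allowed
and $2\rho\leq\frac12e^{-k/2}$. Then $p_i\geq\frac13$ and
$p_{i+m}\leq e^{-k/2}$. Suppose $X_S(1)$ is $(\E,e^{-k})$-private. Applying the
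definition $m$ times, and using $m\leq N\leq e^{k/2}$, we get
\[\tfrac13\leq e^{m\E}(p_{i+m}+me^{-k})\leq2e^{m\E-k/2}.\]
Hence $m\E\geq k/2-\log6\geq k/4$, and so $\E\geq\frac18\min\{k,\mu\sqrt k\}$.
\end{proof}

The diffusions in this example are limits of chains covered by Theorem
\ref{ch}, with $\zeta=\beta/N$ and $B=\beta$. It follows that the factor
$\sqrt{1+B}$ in (\ref{chtv}) also has the best possible order.

\section{An Application}\label{app}

In practice the exponential mechanism is often sampled by the Metropolis
algorithm, with no proof that the chain has mixed. Theorem \ref{ch} shows that
the output is private whether or not it has.

Let $(E,\gamma)$ now be any probability space, and let $K$ be a Markov kernel
which is reversible for $\gamma$ and does not depend on the data. Let the
losses $\ell(\cdot,s):E\to[0,1]$ be merely measurable. At each step the lazy
Metropolis chain stays put with probability $\frac12$. Otherwise it draws $y$
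from $K(x,\cdot)$, and moves there with probability
$\min\{1,e^{\beta L_S(x)-\beta L_S(y)}\}$. Let $Y_S(n)$ be its state after $n$
steps, starting from a law $\nu$ which does not depend on $S$.

\begin{cor}\label{met} Suppose $0<\beta\leq N$ and $\nu\leq e^b\gamma$, and put
$B=\beta+b$. Then for every $n$ and all neighbours $S,S'$,
\[\tv(Y_S(n),Y_{S'}(n))\leq\frac{40\,\beta\sqrt{1+B}}N.\]
For $0<\delta<1$ and $\kappa=\log(e/\delta)$, $Y_S(n)$ is $(\E,\delta)$-private
with
\[\E=C\left\{\frac\beta N\sqrt{\kappa(\kappa+B)}+\frac{\beta^2B}{N^2}\right\},\]
where $C$ is an absolute constant.
\end{cor}

\begin{proof} With $V=\beta L_S$, the chain is the lazy reversible chain for
which $\pi$ is proportional to $e^{-V}\gamma$ and
\[q(x,dy)=\tfrac12e^{V(x)-\max\{V(x),V(y)\}}K(x,dy).\]
If $V'=\beta L_{S'}$, then (\ref{close}) holds with $u=V-V'$ and
$w(x,y)=\max\{V(x),V(y)\}-\max\{V'(x),V'(y)\}$. Both are bounded by $\beta/N$.
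Since $d\nu/d\pi$ and $d\nu/d\pi'$ are at most $e^B$, Theorem \ref{ch} applies.
\end{proof}

If the data are independent with a common law, a bound in total variation
between neighbours is also a bound for the expected difference between the
empirical and the true risk of the output; this is the stability argument of
\cite{be}. So for $\beta\geq1$ the expected generalization error of $X_S(t)$,
and of $Y_S(n)$ when $\nu=\gamma$, is $O(\beta^{3/2}/N)$ at all times. For
$\beta=o(\sqrt N)$ this is of smaller order than the bound $\sqrt{\beta/N}$ of
\cite{har}.

Theorem \ref{ch} applies equally to the lazy random walk on a finite weighted
graph, started at a vertex. If each edge weight is multiplied by a factor
between $e^{-\zeta}$ and $e^\zeta$, then at every time the law of the walk
changes by at most $40\zeta\{1+2\zeta+\log(1/\min_x\pi(x))\}^{1/2}$ in total
variation. This may be compared with the examples of \cite{dp,hp}, in which a
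change of the weights by bounded factors alters the order of the mixing time.

\begin{thebibliography}{99}

\bibitem{at} J. M. Altschuler and K. Talwar, \emph{Privacy of noisy stochastic
gradient descent: more iterations without more privacy loss}, NeurIPS, 2022.

\bibitem{ad} S. Asoodeh and M. Diaz, \emph{Privacy loss of noisy stochastic
gradient descent might converge even for non-convex losses}, preprint, 2023.

\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of
Markov diffusion operators}, Springer, 2014.

\bibitem{bjrd} A. Bertazzi, T. Johnston, G. O. Roberts and A. Durmus,
\emph{Differential privacy guarantees of Markov chain Monte Carlo algorithms},
ICML, 2025.

\bibitem{be} O. Bousquet and A. Elisseeff, \emph{Stability and generalization},
J. Mach. Learn. Res. \textbf{2} (2002), 499--526.

\bibitem{cqhz} Z.-Q. Chen, Z. Qian, Y. Hu and W. Zheng, \emph{Stability and
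approximations of symmetric diffusion semigroups and kernels}, J. Funct. Anal.
\textbf{152} (1998), 255--280.

\bibitem{cl} E. Chien and P. Li, \emph{Convergent privacy loss of Noisy-SGD
without convexity and smoothness}, ICLR, 2025.

\bibitem{cys} R. Chourasia, J. Ye and R. Shokri, \emph{Differential privacy
dynamics of Langevin diffusion and noisy gradient descent}, NeurIPS, 2021.

\bibitem{dc} L. Dadi and V. Cevher, \emph{Generalization of noisy SGD in
unbounded non-convex settings}, ICML, 2025.

\bibitem{dav} A. M. Davie, \emph{Uniqueness of solutions of stochastic
differential equations}, Int. Math. Res. Not. (2007), Art. ID rnm124.

\bibitem{dp} J. Ding and Y. Peres, \emph{Sensitivity of mixing times},
Electron. Commun. Probab. \textbf{18} (2013).

\bibitem{dr} C. Dwork and A. Roth, \emph{The algorithmic foundations of
differential privacy}, Found. Trends Theor. Comput. Sci. \textbf{9} (2014),
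211--407.

\bibitem{ek} S. N. Ethier and T. G. Kurtz, \emph{Markov processes:
characterization and convergence}, Wiley, 1986.

\bibitem{fr} T. Farghly and P. Rebeschini, \emph{Time-independent
generalization bounds for SGLD in non-convex settings}, NeurIPS, 2021.

\bibitem{har} I. Harel, Y. Wolanowsky, G. Vardi, N. Srebro and D. Soudry,
\emph{Temperature is all you need for generalization in Langevin dynamics and
other Markov processes}, preprint, 2025.

\bibitem{hf} G. Heller and E. Fetaya, \emph{Can stochastic gradient Langevin
dynamics provide differential privacy for deep learning?}, IEEE Conference on
Secure and Trustworthy Machine Learning, 2023.

\bibitem{hp} J. Hermon and Y. Peres, \emph{On sensitivity of mixing times and
cutoff}, Electron. J. Probab. \textbf{23} (2018).

\bibitem{ks} T. Koyuk and U. Seifert, \emph{Thermodynamic uncertainty relation
for time-dependent driving}, Phys. Rev. Lett. \textbf{125} (2020), 260604.

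\bibitem{llq} J. Li, X. Luo and M. Qiao, \emph{On generalization error bounds
of noisy gradient methods for non-convex learning}, ICLR, 2020.

\bibitem{lz} T. J. Lyons and W. Zheng, \emph{A crossing estimate for the
canonical process on a Dirichlet space and a tightness result}, Ast\'erisque
\textbf{157--158} (1988), 249--271.

\bibitem{mt} F. McSherry and K. Talwar, \emph{Mechanism design via differential
privacy}, FOCS, 2007, 94--103.

\bibitem{mit} A. Yu. Mitrophanov, \emph{Sensitivity and convergence of
uniformly ergodic Markov chains}, J. Appl. Probab. \textbf{42} (2005),
1003--1014.

\bibitem{mrw} P. Monmarch\'e, Z. Ren and S. Wang, \emph{Time-uniform
log-Sobolev inequalities and applications to propagation of chaos},
arXiv:2401.07966.

\bibitem{ogh} J. A. Owen, T. R. Gingrich and J. M. Horowitz, \emph{Universal
thermodynamic bounds on nonequilibrium response with biochemical applications},
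Phys. Rev. X \textbf{10} (2020), 011066.

\bibitem{pae} K. Ptaszy\'nski, T. Aslyamov and M. Esposito, \emph{Dissipation
bounds precision of current response to kinetic perturbations}, Phys. Rev.
Lett. \textbf{133} (2024), 227101.

\bibitem{srs} J. Seeman, M. Reimherr and A. Slavkovi\'c, \emph{Exact privacy
guarantees for Markov chain implementations of the exponential mechanism with
artificial atoms}, NeurIPS, 2021.

\bibitem{st} C. Stone, \emph{Limit theorems for random walks, birth and death
processes, and diffusion processes}, Illinois J. Math. \textbf{7} (1963),
638--660.

\bibitem{wfs} Y.-X. Wang, S. E. Fienberg and A. Smola, \emph{Privacy for free:
posterior sampling and stochastic gradient Monte Carlo}, ICML, 2015.

\bibitem{new1} \emph{Exponentially sharp mixing bounds for non-convex projected
Langevin Monte Carlo}, preprint, arXiv:2612.19641.

\bibitem{new2} \emph{Uniform functional inequalities, Wasserstein and entropic
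contraction for Langevin diffusion without global dissipativity}, preprint,
arXiv:2612.47142.

\end{thebibliography}

\end{document}
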